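\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}

\title{On the rank of a binary form: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Comas and Seiguer
on the closure of the set of binary forms of a given rank.
We also recover from it the usual test for computing the rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero, and fix
$d\geq 1$. A binary form $q$ of degree $d$ has {\it rank} $r$ if its
shortest expression as a sum of $d$th powers of linear forms has $r$ terms.
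Write $S_{d,r}$ for the set of such forms. Comas and Seiguer \cite{CS}
showed that the Zariski closures of these sets satisfy
$$
\overline{S_{d,k+1}}\setminus\overline{S_{d,k}}=S_{d,k+1}\cup S_{d,d-k+1}
$$
for $0\leq k\leq\left[\frac d2\right]$ (see theorem \ref{main}).
In this note we prove their theorem using only linear algebra and
elementary properties of polynomials.

If $A_r$ is the space of forms of degree $r$ apolar to $q$, we show that
\begin{equation}\label{plan}
q\notin\overline{S_{d,r}}
\quad\Longleftrightarrow\quad A_r=0
\quad\Longleftrightarrow\quad r+1\leq \rank q\leq d-r+1
\end{equation}
for $0\leq r\leq\left[\frac d2\right]+1$. The theorem follows on comparing
$r=k$ with $r=k+1$.

The main difficulty is the upper bound for the rank in (\ref{plan}).
In \cite{CS}, and in the shorter exposition of Landsberg and Teitler
(\cite{LT}, section 4), it is obtained by removing the base divisor of a
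linear system and applying repeatedly a lemma on the growth of linear
systems (\cite{Ha}, lemma 9.8). Bernardi, Gimigliano and Id\`a \cite{BGI}
use the Hilbert scheme to place $q$ in the span of a divisor on the
Veronese curve, and then study a linear series built from that divisor.
The argument most often quoted rests on the structure theorem which says
that the apolar ideal is generated by two coprime forms whose degrees add
up to $d+2$ (see \cite{IK}). The two possible values of the rank also
appear in earlier work of Helmke \cite{He}, based on Pad\'e approximants
and continued fractions (see the account in \cite{BFPT}).

We replace these arguments by one remark: a common root of the forms in
$A_{d-r+1}$ gives, by linear duality, a nonzero element of $A_r$
(proposition \ref{upper}). As a result the proof needs no information on
degenerate secant planes or on generators of the apolar ideal. It uses no
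induction, and does not distinguish between even and odd $d$. We do not
assume the dimensions or the equations of the secant varieties, nor
Bertini's theorem.

The separate tools are known, and our contribution is the short way of
combining them. Lemma \ref{sylvester} is due to Sylvester \cite{Sy}, and
lemma \ref{pencil} is the easiest case of Bertini's theorem; their use to
bound the rank, and the language of functionals, are as in \cite{CS}.
Proposition \ref{lower} and its proof are taken from \cite{LT}, section 4.
The duality step in proposition \ref{upper} is a criterion for base points
found in Kleppe's thesis \cite{Kl}. We know it from \cite{Je}, lemma 9,
where it is applied to ternary cubics, while binary forms are treated by
the structure theorem. Proposition \ref{closure} is classical
(\cite{Ha}, proposition 9.7), and so is the linear recurrence in its proof,
which appears also in the elementary treatments \cite{Re} and \cite{HMY} of
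Sylvester's results. Everything we use is proved below.

\section{Rank and apolar forms}

Let $S_n$ be the space of forms of degree $n$ on $K^2$, written in
coordinates $x,y$, and put $S_{-1}=0$. Roots of forms are taken in
$\PP^1(K)$.

\begin{definition}
For $q\in S_d$, $\rank q$ is the smallest $r\geq0$ for which there are
$L_1,\dots,L_r\in S_1$ with $q=L_1^d+\dots+L_r^d$.
We set $S_{d,r}=\{q\in S_d:\rank q=r\}$.
\end{definition}

Every scalar is a $d$th power, so linear combinations may be used here in
place of sums. In particular the terms of a shortest expression are
linearly independent. The points $[L^d]$ form the Veronese curve
$X\subseteq\PP(S_d)$, and a {\it secant $k$-plane} is a $k$-plane spanned
by $k+1$ points of $X$.

\begin{theorem}[Comas--Seiguer]\label{main}
If $0\leq k\leq\left[\frac d2\right]$, then
$$
\overline{S_{d,k+1}}\setminus\overline{S_{d,k}}=S_{d,k+1}\cup S_{d,d-k+1}.
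$$
A form $q$ in this set has rank $k+1$ exactly when $[q]$ belongs to a
secant $k$-plane, and has rank $d-k+1$ when it does not.
\end{theorem}

With our definition $S_{d,0}=\{0\}$. To have $\overline{S_{d,0}}=\emptyset$,
as in \cite{CS}, one may either discard the zero form or count it as having
rank one. The second choice just adds $0$ to both sides when $k=0$.

\medskip

We identify $S_d$ with its dual, by sending
$q=\sum_i\binom di Z_ix^{d-i}y^i$ to the functional $\varphi\in S_d^*$ with
$\varphi(x^{d-i}y^i)=Z_i$. The power $(tx+uy)^d$ goes to the evaluation
$\ev(\alpha)$ at $\alpha=(t,u)\in K^2$. Thus $\rank\varphi$ is the least
number of evaluations of which $\varphi$ is a sum, or a linear combination.

For $0\leq r\leq d+1$, the space of forms of degree $r$ {\it apolar} to
$\varphi$ is
$$
A_r(\varphi)=\{f\in S_r:\varphi(fg)=0\text{ for all }g\in S_{d-r}\}.
$$
In coordinates, $f=\sum_j c_jx^{r-j}y^j$ belongs to $A_r(\varphi)$ if and
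only if
\begin{equation}\label{system}
c_0Z_i+c_1Z_{i+1}+\dots+c_rZ_{i+r}=0\qquad(0\leq i\leq d-r).
\end{equation}

We will use twice the following fact of linear algebra, which we call
{\it duality}: on a finite dimensional space, a functional that vanishes on
the common kernel of a family of functionals is a linear combination of
them.

\begin{lemma}\label{sylvester}
Let $1\leq s\leq d+1$. If $A_s(\varphi)$ contains a nonzero form $f$ with
$s$ distinct roots, then $\rank\varphi\leq s$.
\end{lemma}

\begin{proof}
Let $[\alpha_1],\dots,[\alpha_s]$ be the roots. A form of degree $d$
vanishing at all of them is a multiple of $f$, so $\varphi$ vanishes on it.
By duality, $\varphi$ is a linear combination of the $\ev(\alpha_i)$.
\end{proof}

Since $A_{d+1}(\varphi)=S_{d+1}$, the rank is always finite.
The next lemma supplies forms with distinct roots.

\begin{lemma}\label{pencil}
Let $s\geq1$, and let $A\subseteq S_s$ be a subspace whose elements have no
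common root. Then $A$ contains a nonzero form with $s$ distinct roots.
\end{lemma}

\begin{proof}
Take $g\neq0$ in $A$. As $A$ is not a finite union of proper subspaces,
some $f\in A$ vanishes at no root of $g$. Put $F(t)=f(1,t)$ and
$G(t)=g(1,t)$. The quotient $F/G$ is not constant and $K$ has
characteristic zero, so $W=F'G-FG'\neq0$. For $\lambda\in K$, a multiple
root of $f-\lambda g$ is either $[0,1]$ or a point $[1,t]$ with $W(t)=0$.
Each of these finitely many points is a root of $f-\lambda g$ for at most
one $\lambda$, and any other $\lambda$ gives the form we want.
\end{proof}

The following two propositions give the second equivalence in (\ref{plan}).

\begin{proposition}\label{lower}
Let $0\leq r\leq d$, and suppose that $\varphi$ has rank $m\leq d-r+1$.
Then the forms in $A_r(\varphi)$ vanish at $m$ distinct points of
$\PP^1(K)$. In particular $A_r(\varphi)=0$ if $m\geq r+1$.
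\end{proposition}

\begin{proof}
Write $\varphi=\ev(\alpha_1)+\dots+\ev(\alpha_m)$; the points $[\alpha_i]$
are distinct. Fix $i$. Since $m-1\leq d-r$, there is a product $g$ of $d-r$
linear forms that vanishes at every $\alpha_j$ with $j\neq i$ but not at
$\alpha_i$. For $f\in A_r(\varphi)$ we get
$0=\varphi(fg)=f(\alpha_i)g(\alpha_i)$, so $f(\alpha_i)=0$.
\end{proof}

\begin{proposition}\label{upper}
Let $0\leq r\leq d$. If $A_r(\varphi)=0$, then
$r+1\leq\rank\varphi\leq d-r+1$.
\end{proposition}

\begin{proof}
If $\varphi$ were a sum of at most $r$ evaluations, a nonzero form of
degree $r$ vanishing at the corresponding points would lie in
$A_r(\varphi)$. Hence $\rank\varphi\geq r+1$.

Put $s=d-r+1$. By lemmas \ref{sylvester} and \ref{pencil}, it remains to
see that the forms in $A_s(\varphi)$ have no common root. Suppose that
$[\alpha]$ is one. By definition, $A_s(\varphi)$ is the common kernel of
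the functionals $g\mapsto\varphi(hg)$ on $S_s$, where $h\in S_{r-1}$.
These functionals form a vector space, so by duality evaluation at $\alpha$
is one of them: there is $h\in S_{r-1}$, necessarily nonzero, with
$$
\varphi(hg)=g(\alpha)\qquad\text{for all }g\in S_s.
$$
Let $L\neq0$ be a linear form vanishing at $\alpha$. Taking
$g\in LS_{d-r}$, we find that $hL$ is a nonzero element of $A_r(\varphi)$,
a contradiction.
\end{proof}

We turn to the first equivalence in (\ref{plan}).

\begin{proposition}\label{closure}
Let $0\leq r\leq\left[\frac d2\right]+1$. Then
$\varphi\in\overline{S_{d,r}}$ if and only if $A_r(\varphi)\neq0$.
\end{proposition}

\begin{proof}
Note that $r\leq d$. For $r=0$ both conditions say that $\varphi=0$, so let
$r\geq1$. The condition $A_r(\varphi)\neq0$ is closed, being the vanishing
of all minors of order $r+1$ of the system (\ref{system}). It holds on
$S_{d,r}$ by proposition \ref{upper}, and therefore on
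$\overline{S_{d,r}}$.

Conversely, let $f\neq0$ be in $A_r(\varphi)$. The rank of a functional and
its apolar forms do not depend on the coordinates of $K^2$, so we may
assume that the coefficient $c_r=f(0,1)$ is $1$. Then (\ref{system}) is a
recurrence, which expresses $Z_r,\dots,Z_d$ as polynomials in
$$
p=(c_0,\dots,c_{r-1},Z_0,\dots,Z_{r-1}).
$$
Letting $p$ vary freely, we obtain a polynomial map $p\mapsto\varphi_p$
from $K^{2r}$ to $S_d^*$ whose image contains $\varphi$. By construction
$f_p=y^r+\sum_{j<r}c_jx^{r-j}y^j$ lies in $A_r(\varphi_p)$.
Consider the open sets
$$
U=\{p: f_p\text{ has $r$ distinct roots}\},\qquad
U'=\{p: A_{r-1}(\varphi_p)=0\}.
$$
Clearly $U$ is not empty. The set $U'$ contains $p=(0,\dots,0,1)$. Indeed,
this $\varphi_p$ extracts the coefficient of $x^{d-r+1}y^{r-1}$, a monomial
divisible by every monomial of degree $r-1$ because $r-1\leq d-r+1$. So
each coefficient of a form $h\in S_{r-1}$ equals $\varphi_p(hg)$ for some
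monomial $g$.

Hence $U\cap U'$ is dense in $K^{2r}$. On this set $\rank\varphi_p=r$, by
lemma \ref{sylvester} and proposition \ref{upper}. By continuity
$\varphi_p\in\overline{S_{d,r}}$ for all $p$, and in particular
$\varphi\in\overline{S_{d,r}}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Propositions \ref{lower}, \ref{upper} and \ref{closure} establish
(\ref{plan}). Taking $r=k$ and $r=k+1$, we see that
$q\in\overline{S_{d,k+1}}\setminus\overline{S_{d,k}}$ if and only if
$$
k+1\leq\rank q\leq d-k+1\quad\text{holds and}\quad
k+2\leq\rank q\leq d-k\quad\text{fails.}
$$
As $k+1\leq d-k+1$, this says that $\rank q$ is $k+1$ or $d-k+1$.

If such a form lies on a secant $k$-plane, its rank is at most $k+1$, hence
equal to $k+1$. Conversely, if its rank is $k+1$, the terms of a shortest
expression span a secant $k$-plane through $[q]$.
\end{proof}

\section{Finding the rank of a given form}

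The same propositions justify the known test for the rank
(compare \cite{CS} and \cite{BGI}).
Given $q=\sum_i\binom di Z_ix^{d-i}y^i\neq0$, find the least $r$ for which
the system
$$
\left[
\begin{array}{cccc}
Z_0 & Z_1 & \dots & Z_r\\
Z_1 & Z_2 & \dots & Z_{r+1}\\
\vdots & \vdots & & \vdots\\
Z_{d-r} & Z_{d-r+1} & \dots & Z_d
\end{array}
\right]
\begin{pmatrix} c_0\\ c_1\\ \vdots\\ c_r\end{pmatrix}=0
$$
has a nonzero solution. Choose any such solution and put
$f=\sum_jc_jx^{r-j}y^j$. Then
$$
\rank q=
\begin{cases}
r & \text{if $f$ has $r$ distinct roots,}\\
d-r+2 & \text{if $f$ has a multiple root.}
\end{cases}
$$

To check this, note that $1\leq r\leq\left[\frac d2\right]+1$, since for
the last value there are more unknowns than equations. In particular
$r\leq d-r+2$. By proposition \ref{closure} and theorem \ref{main}, the
rank is $r$ or $d-r+2$. If $f$ has distinct roots, the rank is $r$ by lemma
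\ref{sylvester}. If the rank is not $d-r+2$, then it equals $r$ and
$r\leq d-r+1$, so $f$ has $r$ distinct roots by proposition \ref{lower}.

For example, let $q=x^ay^b$ with $a\geq b\geq1$. Up to a scalar, $\varphi$
extracts the coefficient of $x^ay^b$. Then $A_b(\varphi)=0$, as in the
proof of proposition \ref{closure}, while $y^{b+1}\in A_{b+1}(\varphi)$.
Thus $r=b+1$, and we obtain the known value $\rank x^ay^b=a+1$.

\begin{thebibliography}{BFPT}

\bibitem[BFPT]{BFPT} Bender M.R., Faug\`ere J.-C., Perret L., Tsigaridas E.,
{\it A nearly optimal algorithm to decompose binary forms},
arXiv:1810.12588.

\bibitem[BGI]{BGI} Bernardi A., Gimigliano A., Id\`a M.,
{\it Computing symmetric rank for symmetric tensors},
J. Symbolic Comput. 46 (2011); arXiv:0908.1651.

\bibitem[CS]{CS} Comas G., Seiguer M.,
{\it On the rank of a binary form},
arXiv:math/0112311 (the version referred to here);
Found. Comput. Math. 11 (2011).

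\bibitem[Ha]{Ha} Harris J.,
{\it Algebraic Geometry: A First Course},
Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem[He]{He} Helmke U.,
{\it Waring's problem for binary forms},
J. Pure Appl. Algebra 80 (1992).

\bibitem[HMY]{HMY} Huang H.-L., Miao H., Ye Y.,
{\it The Waring problem of complex binary forms},
arXiv:2511.14316.

\bibitem[IK]{IK} Iarrobino A., Kanev V.,
{\it Power Sums, Gorenstein Algebras, and Determinantal Loci},
Lecture Notes in Mathematics 1721, Springer, 1999.

\bibitem[Je]{Je} Jelisiejew J.,
{\it An upper bound for the Waring rank of a form},
arXiv:1305.6957.

\bibitem[Kl]{Kl} Kleppe J.,
{\it Representing a homogenous polynomial as a sum of powers of linear
forms}, Master's thesis, University of Oslo, 1999.

\bibitem[LT]{LT} Landsberg J.M., Teitler Z.,
{\it On the ranks and border ranks of symmetric tensors},
Found. Comput. Math. 10 (2010); arXiv:0901.0487.

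\bibitem[Re]{Re} Reznick B.,
{\it On the length of binary forms},
in Quadratic and Higher Degree Forms, Springer, 2013, 207--232.

\bibitem[Sy]{Sy} Sylvester J.J.,
{\it On a remarkable discovery in the theory of canonical forms and of
hyperdeterminants}, Philos. Mag. (4) 2 (1851).

\end{thebibliography}

\end{document}
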